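# Every third level: a short proof that pseudoline arrangements have long dual paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann, Kleist and Miltzow proved that every simple arrangement of $n$ pseudolines has a dual path through $n^2/3-O(n)$ faces, and exponentially many dual paths of quadratic length. Their proof uses two rounds of rerouting and discharging. We give a short, self-contained proof that writes the path down directly and yields $(n^2+5)/3$ faces. A variation gives $n^{\Omega(n)}$ paths through $n^2/3-O(n)$ faces.

## 1. Introduction

A *pseudoline* is the graph of a continuous function $\mathbb R\to\mathbb R$. In a *simple arrangement*, any two pseudolines meet exactly once, they cross at that point, and no three have a common point. The *faces* are the components of the complement of the pseudolines. Two faces are *adjacent* if they share an edge. A *dual path*, or simply a *path*, is a sequence $P$ of distinct faces in which consecutive faces are adjacent. Its *length* $|P|$ is its number of faces.

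### Previous results

Aichholzer et al. [1] introduced the problem of finding long dual paths and proved a lower bound of $n^2/4$ for lines. They also observed that in the arrangements of Füredi and Palásti [3], every dual path has length at most $n^2/3+O(n)$.

Hoffmann, Kleist and Miltzow [4, Theorem 1] matched this upper bound. They proved that every simple arrangement of $n$ pseudolines has a dual path of length $n^2/3-O(n)$, and exponentially many of length $\Omega(n^2)$. Their estimates evaluate to $(n^2-7n+2)/3$ for the length and to order $2^{n/2}/\sqrt n$ for the number.

Theirs is the only proof of this theorem that we know of. It starts from a path of length $n^2/4-O(n)$ that runs through "tunnels" of two levels each. It then analyses the missed faces and lengthens the path by two rounds of rerouting and discharging, with five cases in total.

In related work, Wigal and Yu [6] and Kessler and Schmidt [5] proved that every essentially 4-connected planar graph has a cycle through at least two thirds of its vertices. Their proofs use, respectively, a long induction on Tutte paths and an intricate discharging argument. We use none of the results above.

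### What is new

Our main contribution is a direct proof of both assertions of [4, Theorem 1], with a slightly better bound on the length.

**Theorem 1.** *Every simple arrangement of $n\ge1$ pseudolines has*

* *(a) a dual path of length at least $(n^2+5)/3$, and*
* *(b) at least $2^{n/3-4}$ dual paths of length greater than $n^2/6$.*

The new observation is that a path can visit **all** faces of one level, from left to right, by stepping above or below each crossing that separates two of them. Since no face is a digon, one of these two detours always leads through a face not yet visited. Such a path collects two faces per crossing of its level, and it occupies only three levels. Doing this on every third level collects about $2\cdot\frac13\binom n2\approx n^2/3$ faces, so no rerouting or discharging is needed.

Routing along levels and joining the pieces through unbounded faces are ideas from [1, 4]. Taking subsets of the pieces to get many paths is from [4]. Lemma 2 is a standard count of the kind used for the zone theorem [2], and we include its proof.

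Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement showing that there are superexponentially many paths of length $n^2/3-O(n)$.

## 2. Notation

Let $g_1(x)\le\dots\le g_n(x)$ be the heights of the pseudolines at abscissa $x$, and put $g_0=-\infty$ and $g_{n+1}=+\infty$. For $0\le i\le n$, the *faces of level $i$* are the components of the region
$$g_i(x)<y<g_{i+1}(x).$$
They form a row from left to right. Consecutive faces in the row touch at a point where $g_i=g_{i+1}$, which we call a *crossing of level $i$*. Each of the $\binom n2$ crossings has exactly one level, and it lies in $\{1,\dots,n-1\}$.

Write $l_i$ and $r_i$ for the leftmost and rightmost faces of level $i$. They are unbounded to the left and to the right, respectively. The sequences $l_0,\dots,l_n$ and $r_0,\dots,r_n$ are paths, called the *left side* and the *right side*. We have $l_0=r_0$ and $l_n=r_n$. For $0<i<n$ we have $l_i\neq r_i$, because the pseudolines appear in opposite orders at the far left and the far right.

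At a crossing of level $i$, four faces meet. Two are consecutive faces of level $i$. The other two are the *top face*, of level $i+1$, and the *bottom face*, of level $i-1$. The top and bottom faces are each adjacent to both faces of level $i$. In the notation of Lemma 3 below:

```
             \   T_j   /               level i+1
               \     /
     F_{j-1}     v_j      F_j          level i
               /     \
             /   B_j   \               level i-1
```

## 3. Proof of Theorem 1

**Lemma 2.** *At most $n-1$ crossings have a top face that is unbounded to the right.*

*Proof.* At each crossing, one pseudoline *rises*: read from left to right, it passes from below the other one to above it. Suppose that $p$ rises at $v$ and later rises again at $v'$, where it crosses $q$. Then the top face of $v$ lies above $p$ and below $q$, so it lies to the left of $v'$. Hence every crossing counted in the lemma is the last rise of some pseudoline. The pseudoline that starts highest never rises. ∎

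For $1\le i\le n-1$, let $a_i$ be the number of crossings of level $i$ whose top face is not $r_{i+1}$. By Lemma 2,
$$\sum_{i=1}^{n-1}a_i\ \ge\ \binom n2-(n-1)\ =\ \frac{(n-1)(n-2)}2. \tag{1}$$

**Lemma 3.** *For $1\le i\le n-1$, there is a path $Q_i$ of length $2a_i+3$ from $l_{i-1}$ to $r_{i+1}$ that uses only the levels $i-1,i,i+1$.*

*Proof.* Let $l_i=F_0,F_1,\dots,F_k=r_i$ be the faces of level $i$, from left to right. Let $v_j$ be the crossing between $F_{j-1}$ and $F_j$, with top face $T_j$ and bottom face $B_j$. As $j$ increases, each of $T_j$ and $B_j$ either stays the same or moves to the right in its row.

At every step, at least one of them moves. Indeed, suppose that $T_j=T_{j-1}$ and $B_j=B_{j-1}$. Then the graphs of $g_i$ and $g_{i+1}$ contain no crossing strictly between $v_{j-1}$ and $v_j$, so each follows a single pseudoline there. These two pseudolines meet at both $v_{j-1}$ and $v_j$, which is impossible.

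Put $X_1=T_1$. For $j\ge2$, let $X_j$ be one of $T_j,B_j$ that has just moved. Then $X_j$ lies strictly to the right of all faces chosen earlier in its row, so the $X_j$ are distinct. None of them is $l_{i-1}$, because $X_1$ has level $i+1$ and no later $X_j$ is leftmost in its row.

Write $a=a_i$. The indices $j$ with $T_j\ne r_{i+1}$ are exactly $1,\dots,a$, so none of $X_1,\dots,X_a$ is $r_{i+1}$. Finally, $F_a$ is adjacent to $r_{i+1}$: either $a<k$ and $T_{a+1}=r_{i+1}$, or $a=k$ and $F_a=r_i$. Therefore
$$Q_i=(\,l_{i-1},\ F_0,\ X_1,\ F_1,\ X_2,\ F_2,\ \dots,\ X_a,\ F_a,\ r_{i+1}\,)$$
is a path with $2a+3$ faces. ∎

Exchanging left and right gives numbers $a_i'$ that also satisfy (1), and paths $Q_i'$ of length $2a_i'+3$ from $r_{i-1}$ to $l_{i+1}$ within the same three levels. For $J\subseteq\{1,\dots,n-1\}$, put
$$w(J)=\sum_{i\in J}(a_i+a_i').$$
Split $\{1,\dots,n-1\}$ into its three residue classes modulo 3. By (1), one class $I$ satisfies
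$$w(I)\ \ge\ \frac{(n-1)(n-2)}3 .$$

**Joining the pieces.** Let $J\subseteq I$. Start at $l_0=r_0$ and climb one of the two sides. On reaching level $i-1$ for some $i\in J$, cross to the other side, along $Q_i$ from the left or along $Q_i'$ from the right. Then resume climbing from level $i+1$, and continue in this way up to $l_n=r_n$.

The triples of levels $\{i-1,i,i+1\}$ for $i\in J$ are disjoint, so no face is repeated. Each triple contributes $3+2a_i$ or $3+2a_i'$ faces, and every other level contributes one face. Changing the starting side exchanges $Q_i$ and $Q_i'$ for every $i\in J$. So the two possible paths have average length $n+1+w(J)$. Let $P(J)$ be the longer one, breaking ties arbitrarily. Then
$$|P(J)|\ \ge\ n+1+w(J). \tag{2}$$

**Proof of (a).** By (2),
$$|P(I)|\ \ge\ n+1+\frac{(n-1)(n-2)}3\ =\ \frac{n^2+5}3 .$$

**Proof of (b).** Since $w(J)+w(I\setminus J)=w(I)$, at least half of the sets $J\subseteq I$ have $w(J)\ge w(I)/2$. For these, (2) gives $|P(J)|>n^2/6$.

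An index $i\in I\setminus\{1,n-1\}$ belongs to $J$ exactly when the portion of $P(J)$ in levels $i-1,i,i+1$ starts and ends on opposite sides. So each path arises from at most four sets $J$. As $|I|\ge n/3-1$, we obtain at least $2^{|I|-3}\ge 2^{n/3-4}$ different paths. ∎

## 4. Supplement: many paths of length $n^2/3-O(n)$

There is enough freedom in Lemma 3 to obtain the optimal leading constant and a superexponential count at the same time. This strengthens the counting statement of [4] in both length and number.

**Theorem 4.** *Every simple arrangement of $n\ge8$ pseudolines has at least $(n/8)^{n/6-33}$ dual paths of length greater than $n^2/3-4n$.*

*Proof.* We modify the pieces of $P(I)$ independently. Consider a piece $Q_i$, with the notation of Lemma 3. Pieces $Q_i'$ are treated symmetrically.

The indices $j\le a$ with $B_j=l_{i-1}$ form an initial segment $1,\dots,c$, possibly with $c=0$. The face $l_{i-1}$ is adjacent to $F_c$. For $c<j\le a$, the pair $\{T_j,B_j\}$ contains neither $l_{i-1}$ nor $r_{i+1}$. So every choice of distinct representatives $Y_j\in\{T_j,B_j\}$ for these $d=a-c$ pairs gives a path
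$$(\,l_{i-1},\ F_c,\ Y_{c+1},\ F_{c+1},\ \dots,\ Y_a,\ F_a,\ r_{i+1}\,).$$
This path can replace $Q_i$, at a cost of $2c$ faces.

There are at least $d+1$ such choices. To see this, regard the $d$ pairs as the edges of a graph. Each edge has an endpoint that lies on no earlier edge, so the graph is a forest. Choose a root in each tree, and represent each edge by its endpoint farther from the root. These representatives are distinct. They also determine the roots, which are the vertices not chosen. If the trees have $e_1,e_2,\dots$ edges, this gives $\prod_t(e_t+1)\ge d+1$ choices.

Now apply Lemma 2 to the arrangement and to its images under left–right and up–down reflections. For each choice of "top" or "bottom", and of "left" or "right", at most $n-1$ crossings have that face unbounded in that direction. Summing over all pieces of $P(I)$, we get
$$\sum c\le 2(n-1),\qquad \sum(k-d)=\sum\bigl(c+(k-a)\bigr)\le4(n-1).$$
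By the first inequality, every modified path has length at least
$$\frac{n^2+5}3-4(n-1)>\frac{n^2}3-4n.$$
By the second, fewer than 32 pieces have $k-d>n/8$.

Finally, level $i$ has $k\ge\min(i,n-i)$ crossings. Indeed, passing from $F_{j-1}$ to $F_j$ exchanges one member of the set of pseudolines below the face. For $F_0$ this set consists of the $i$ pseudolines that start lowest, and for $F_k$ it consists of the $i$ that start highest.

The class $I$ has at least $n/6-1$ members in $[n/4,3n/4]$, and each of them has $k\ge n/4$. Hence at least $n/6-33$ pieces have $d\ge n/8$. Multiplying the numbers of choices proves the theorem. ∎
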